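\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\off}{\mathrm{off}}

\begin{document}

\title{Exact critical fields and a general criterion for re-entrant localization in non-Hermitian disordered flat-band lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work has indicated that the flat-band states of a disordered lattice delocalize and then localize again as an imaginary vector potential $h$ grows. We prove this double transition for the stub lattice in the thermodynamic limit. The critical fields $h_1$ and $h_2$ are half the minimum and half the maximum of the Lyapunov exponent over the broadened flat band. The window between them stays open as the disorder tends to zero. The re-entrant states form a new family, whose energies are exponentially close to the bare potentials of the stub sites and whose participation ratios tend to one. We then treat periodic lattices in any dimension. If the flat-band energy is a simple zero of the leading coefficient of the Bloch determinant, all flat-band states are real and localized above a field that remains bounded as the disorder vanishes. This covers the kagome, Lieb, sawtooth and diamond lattices. An example shows that a flat band alone does not imply re-entrance.
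\end{abstract}

\section{Introduction}

An imaginary vector potential can undo Anderson localization on a ring. In the Hatano--Nelson chain, a stronger field only delocalizes more states \cite{hn}. Kim and Kim \cite{kk} found a different behavior by diagonalizing stub and kagome lattices with 2400 sites: some flat-band states delocalize above a field $h_1$, and in the stub lattice all of them are localized again above a second field $h_2$. In this paper, we determine whether this survives in the infinite system, where the transitions lie, and which lattices are re-entrant.

For the simple chain, the complex eigenvalues lie on a level curve of the Lyapunov exponent \cite{bsb,gk}. Goldsheid and Sodin proved that the eigenvalues for which this exponent exceeds the field are real and exponentially close to the Hermitian ones \cite{gs}. These results contain no re-entrant phase. The Lyapunov exponent of the Hermitian stub lattice has been studied in \cite{ley,ge,luck}. In particular, Ge used a Thouless-type formula for it, and Luck obtained its weak-disorder scaling form. Recent work on clean non-Hermitian flat bands includes a re-entrant skin effect under open boundary conditions \cite{fbse} and a classification of Bloch projectors \cite{oh}. To our knowledge, the re-entrant localization of \cite{kk} has not been proved for any lattice, and no formula for $h_2$ has been given.

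We obtain three results. Theorem~\ref{t1} describes the spectrum and the eigenstates of the stub lattice. It extends the methods and results of \cite{gk,gs} and identifies a second family of localized states, which is absent in the chain. Theorem~\ref{t2} establishes the double transition and its exact critical fields. Theorem~\ref{t3} proves re-entrant localization in any dimension under one algebraic condition. We perform no numerical calculations, and all numerical data quoted are from \cite{kk,luck}.

\section{Model and method}

We measure energies in units of the hopping. The stub lattice is a ring of $N$ cells with Hamiltonian
\begin{align}
(H_h\psi)(A,n)&=v_n^A\psi(A,n)+e^{h}\psi(B,n-1)+e^{-h}\psi(B,n)+\psi(C,n),\nonumber\\
(H_h\psi)(B,n)&=v_n^B\psi(B,n)+e^{h}\psi(A,n)+e^{-h}\psi(A,n+1),\\
(H_h\psi)(C,n)&=v_n^C\psi(C,n)+\psi(A,n).\nonumber
\end{align}
On every lattice considered, the potential at site $x$ is $v_x=\Delta u_x$. The $u_x$ are independent and identically distributed, with a bounded density supported in $[-1,1]$, mean zero and variance $\sigma^2$. The uniform distribution used in \cite{kk} has $\sigma^2=1/3$. We write $\rho$ for the law of $v_x$ and abbreviate $c_n=v_n^C$. The letters $c$ and $C$ also denote positive constants independent of the system size.

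For a simple eigenvalue $E$, we normalize the eigenfunctions so that the spectral projector is $\Pi_{xy}=\psi^R(x)\psi^L(y)$. Following \cite{kk}, we define the participation ratio by
\begin{equation}
P=\Big(\sum_x|w_x|^2\Big)^{-1},\qquad w_x=\psi^R(x)\psi^L(x)=\frac{\partial E}{\partial v_x}.
\end{equation}
We call states extended if $P\ge cN$. This is a property of the product $\psi^R\psi^L$, and the two factors separately can be far from uniform \cite{sil}.

Let $D_h(E)=\det(E-H_h)$. In its expansion over permutations, only the two cycles that run around the ring depend on $h$. Each of them visits all $A$ and $B$ sites and no $C$ site. Therefore
\begin{equation}\label{det}
D_h(E)=D_0(E)-\kappa\,Q(E),\qquad Q(E)=\prod_n(E-c_n),\qquad \kappa=2\cosh(2Nh)-2 .
\end{equation}
The zeros of $D_0$ are the $3N$ Hermitian eigenvalues $E_j^0$. We will compare the two terms in Eq.~\eqref{det}.

We use two published results.
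\begin{itemize}
\item \emph{Wegner and Minami estimates} \cite{wm}. Add independent diagonal entries with densities at most $M$ to a fixed Hermitian $n\times n$ matrix. The number $n_J$ of eigenvalues in an interval $J$ satisfies $\Ex\, n_J\le CMn|J|$ and $\Ex\, n_J(n_J-1)\le C(Mn|J|)^2$, with an absolute constant $C$.
\item \emph{Theorems of Furstenberg and Furstenberg--Kifer} \cite{fk}. Consider independent, identically distributed matrices $T\in SL_2(\mathbb R)$ with $\Ex\ln\|T\|<\infty$. Suppose the group generated by the support is unbounded and preserves no finite set of directions. Then the Lyapunov exponent is positive. It is also continuous at this law along weakly convergent laws for which $\ln\|T\|$ is uniformly integrable.
\end{itemize}

For a measure $\mu$, let $U_\mu(E)=\int\ln|E-y|\,d\mu(y)$. Set $\delta=N^{-4}$. For a monic polynomial $f$ with zeros $y_i$, put $f^+(E)=\prod_i\max(|E-y_i|,\delta)$.

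\begin{lemma}\label{l1}
There is a measure $k$ of mass $3$, with density at most $C/\Delta$, such that the following holds almost surely for all large $N$.

(i) Any two of the $E_j^0$, and any two of the $c_n$, are more than $3\delta$ apart.

(ii) Let $D$ and $Q$ be the polynomials $D_0$ and $Q$ for an open segment of $\ell\le N$ cells, or for the whole ring with $\ell=N$. Uniformly over segments and over $E$ in a bounded set,
\[
|\ln D^+(E)-\ell U_k(E)|\le N^{3/4},\qquad |\ln Q^+(E)-\ell U_\rho(E)|\le N^{3/4}.
\]
This remains true if a bounded number of sites is added or removed at the ends of the segment.
\end{lemma}

\begin{proof}
Cover the spectrum by $O(1/\delta)$ overlapping intervals of length $6\delta$. By the Minami estimate, (i) fails with probability $O(N^2\delta)$, which is summable.

Let $n_\ell(y)$ count the eigenvalues of a segment that do not exceed $y$. Cutting a bond, removing a site or changing one $v_x$ changes $n_\ell$ by at most one. Thus $\Ex\, n_\ell(y)$ is additive in $\ell$ up to an error of one, and
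\[
\Ex\, n_\ell(y)=\ell\,k((-\infty,y])+O(1).
\]
This defines the density of states $k$, and the Wegner estimate bounds its density. The bounded-differences inequality \cite{mcd} gives
\[
\mathbb P\big(|n_\ell-\Ex\, n_\ell|>N^{2/3}\big)\le2e^{-cN^{1/3}}.
\]
We take a union bound over the segments and over a grid in $y$ of spacing $1/N$. Monotonicity and the Borel--Cantelli lemma then give $\sup_y|n_\ell(y)-\ell k((-\infty,y])|=O(N^{2/3})$.

On a bounded interval, the function $y\mapsto\ln\max(|E-y|,\delta)$ has size and total variation $O(\ln N)$. Integration by parts therefore gives an error $O(N^{2/3}\ln N)$. Removing the cutoff in the integral against $\ell k$ costs $O(N\delta)$. The same argument applies to the $c_n$.
\end{proof}

The central quantity is
\begin{equation}\label{gamma}
\gamma(E)=U_k(E)-U_\rho(E).
\end{equation}
Since both densities are bounded, $\gamma$ is continuous on $\mathbb C$, with modulus of continuity $O(s\ln(1/s))$ at distance $s$. It is harmonic off the real axis. It is not constant there, because it grows like $2\ln|E|$. We show below that on the real axis it is the Lyapunov exponent per cell.

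\section{Analytical results}

\subsection{Stub lattice}

We first classify the eigenstates by the sign of $\gamma(E)-2h$. Let $d(x,y)$ be the distance on the ring, measured in cells.

\begin{theorem}\label{t1}
Fix $\Delta,h,\epsilon>0$. Almost surely, statements (a)--(d) hold for all large $N$, and (e) holds as $N\to\infty$.

(a) Every eigenvalue with $\gamma(E)\ge2h+\epsilon$ is real, simple, and within $e^{-\epsilon N/2}$ of some $E_j^0$. Every $E_j^0$ in this region has exactly one eigenvalue that close to it.

(b) The same holds in the region $\gamma(E)\le2h-\epsilon$, with the bare potentials $c_n$ in place of the $E_j^0$. These states have $P=1+O(e^{-\epsilon N/2})$.

(c) Each state in (a) or (b) is localized: for some site $x_0$,
\[
|\psi^{R,L}(x)|\le|\psi^{R,L}(x_0)|\exp\big[-|\gamma(E)-2h|\,d(x,x_0)+CN^{3/4}\big].
\]

(d) Every eigenvalue with $|\mathrm{Im}\,E|\ge\epsilon$ and $|\nabla\gamma(E)|\ge\epsilon$ is simple and has $P\ge\epsilon^4N/48$.

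(e) The eigenvalue counting measure, divided by $N$, converges weakly to
\begin{equation}\label{mu}
\mu_h=\frac1{2\pi}\nabla^2\max\big(U_k,\;U_\rho+2h\big).
\end{equation}
\end{theorem}

\begin{proof}
All eigenvalues lie in a fixed disc, and $\tfrac12e^{2Nh}\le\kappa\le e^{2Nh}$ for large $N$. Put $r=e^{-\epsilon N/2}<\delta$.

\emph{Positions in (a) and (b).} Suppose that $\gamma(E)\ge2h+3\epsilon/4$ and that $E$ is at least $r$ away from all $E^0_j$. At most one $E_j^0$ is within $\delta$ of $E$, so $|D_0|\ge rD_0^+$. Also $|Q|\le Q^+$. Lemma~\ref{l1} gives
\[
|\kappa Q/D_0|\le\exp(-\epsilon N/4+2N^{3/4})<1 .
\]
Hence $D_h(E)\neq0$ at such points. By Rouch\'e's theorem and the continuity of $\gamma$, each relevant disc of radius $r$ around an $E_j^0$ contains exactly one zero of $D_h$. The disc is symmetric about the real axis and $D_h$ has real coefficients, so that zero is real. Interchanging $D_0$ and $\kappa Q$ gives the same conclusion in (b).

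\emph{Participation ratio in (b).} We obtain $\Pi$ by integrating $(E-H_h)^{-1}$ over the circle of radius $\delta$ around $c_n$. Cramer's rule and Eq.~\eqref{det} give
\begin{equation}\label{diag}
(E-H_h)^{-1}_{xx}=\frac{D_0\,(E-H_0)^{-1}_{xx}-\kappa Q\,\mathbf 1_C(x)/(E-v_x)}{D_0-\kappa Q},
\end{equation}
where $\mathbf 1_C$ is the indicator of the $C$ sites. The spectral theorem gives $|D_0\,(E-H_0)^{-1}_{xx}|\le D_0^+/\delta$. On the circle, $D_0^+\le e^{-2\epsilon N/3}|\kappa Q|$. Thus
\[
w_x=\delta_{x,(C,n)}+O(e^{-2\epsilon N/3}),
\]
which proves the claim about $P$.

\emph{Part (c).} On the circle of radius $\delta$ around the relevant $E_j^0$ or $c_n$, one term of Eq.~\eqref{det} dominates. Therefore
\[
|D_h|\ge\exp[N\max(U_k,U_\rho+2h)-CN^{3/4}].
\]
For $x\ne y$, the cofactor in Cramer's rule is a sum over the self-avoiding paths from $y$ to $x$, of which there are at most two. Each path contributes the product of its hoppings times the determinant of the remaining sites. If the path spans $\ell$ cells, these sites form $\ell$ isolated stubs and an open segment of $N-\ell$ cells, up to a bounded number of end sites. Their determinant does not depend on $h$. By Lemma~\ref{l1}, the contribution of the path is at most
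\[
\exp[\ell(U_\rho+2h)+(N-\ell)U_k+CN^{3/4}].
\]
Dividing by $|D_h|$ leaves $e^{-\ell(\gamma-2h)}$ in case (a) and $e^{-(N-\ell)(2h-\gamma)}$ in case (b), times $e^{CN^{3/4}}$. Both $\ell$ and $N-\ell$ are at least $d(x,y)-O(1)$. Hence
\[
|\Pi_{xy}|\le\exp[-|\gamma(E)-2h|\,d(x,y)+CN^{3/4}].
\]
For $x=y$ the same bound follows from Eq.~\eqref{diag}. Since $\mathrm{tr}\,\Pi=1$, some site has $|\Pi_{x_0x_0}|\ge1/(3N)$. Dividing $\Pi_{xx_0}$ and $\Pi_{x_0x}$ by $\Pi_{x_0x_0}$ proves (c).

\emph{Part (d).} A non-real eigenvalue solves $F(E)=\kappa$, where $F=D_0/Q$. By Lemma~\ref{l1} and the harmonicity of $\ln|F|$, we have $|\partial_E\ln F|=N(|\nabla\gamma|+o(1))\ge N\epsilon/2$. The eigenvalue is therefore simple, and implicit differentiation gives
\[
w_x=\frac{(E-H_0)^{-1}_{xx}-\mathbf 1_C(x)/(E-v_x)}{\partial_E\ln F}.
\]
The numerator has modulus at most $2/\epsilon$. Thus $|w_x|\le4/(\epsilon^2N)$, and summing over the $3N$ sites proves (d).

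\emph{Part (e).} At every non-real $E$ with $\gamma(E)\ne2h$, Lemma~\ref{l1} gives $N^{-1}\ln|D_h|\to\max(U_k,U_\rho+2h)$. The excluded set has zero area. The functions $N^{-1}\ln|D_h|$ are potentials of measures with mass $3$ and uniformly bounded support, so they are bounded in $L^2_{\rm loc}$. They therefore converge in $L^1_{\rm loc}$, and we may take the Laplacian.
\end{proof}

Off the real axis, $\mu_h$ lies on the curve $\gamma=2h$ and has line density $|\nabla\gamma|/2\pi$. On the real axis it equals $k$ where $\gamma>2h$, and it equals the bare distribution $\rho$ where $\gamma<2h$. A loop enclosing a region with $\gamma<2h$ is empty in the Hatano--Nelson chain. In the stub lattice, it contains one real eigenvalue for every $c_n$ inside it. This explains why the flat-band bubble seen in \cite{kk} has real eigenvalues in its interior.

We now turn to the critical fields. At $h=0$, the clean spectrum consists of $N$ zeros and the bands $\pm\sqrt{3+2\cos q}$. For $\Delta<1/2$, Weyl's inequality puts exactly $N$ of the $E_j^0$ in $I=[-\Delta,\Delta]$ and the others in $|E|\ge1-\Delta$. We split $k=k_f+k_d$ accordingly, with masses $1$ and $2$. We also define
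\[
h_*=\ln\frac{1+\sqrt5}2\approx0.4812,
\]
the field at which the clean dispersive bands pass through $E=0$.

\begin{theorem}\label{t2}
Let $0<\Delta<1/2$ and set
\begin{equation}\label{crit}
h_1=\tfrac12\min_{E\in I}\gamma(E),\qquad h_2=\tfrac12\max_{E\in I}\gamma(E).
\end{equation}
Then $0<h_1<h_2<\infty$. For fixed $h>0$, statements (a) and (b) hold almost surely for all large $N$.

(a) If $h<h_1$ or $h>h_2$, some fixed complex neighborhood of $I$ contains exactly $N$ eigenvalues. All of them are real and localized. If $h>h_2$, all of them have $P=1+O(e^{-cN})$.

(b) If $h_1<h<h_2$, any given complex neighborhood of $I$ contains at least $cN$ non-real eigenvalues with $P\ge cN$.

(c) As $\Delta\to0$, the critical fields tend to finite limits $h_1^0$ and $h_2^0$. With $a=(\sqrt5-1)\sigma^2/5$, these satisfy
\begin{equation}\label{window}
0<h_1^0\le h_*-a,\qquad h_2^0\ge h_*+a,\qquad h_2^0-h_1^0\ge\pi a .
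\end{equation}
\end{theorem}

\begin{proof}
\emph{Parts (a) and (b).} In (a), $\gamma-2h$ is bounded away from zero near $I$, and Theorem~\ref{t1}(a)--(c) applies.

In (b), $\gamma-2h$ takes both signs in every rectangle $I\times(0,s)$ of the upper half-plane. The function $\max(\gamma,2h)$ is then constant on an open part of the rectangle but not on all of it. It is therefore not harmonic, and $\mu_h$ gives the rectangle positive mass. The measure $\mu_h$ has no atoms, and the critical points of $\gamma$ are isolated. Some closed disc in the rectangle thus avoids these points and has positive mass in its interior. We apply Theorem~\ref{t1}(d) and (e) to that disc.

\emph{Positivity of $h_1$.} Fix a real $E$ and eliminate the $C$ sites. The transfer matrix of one cell at $h=0$ is
\[
T_n=\begin{pmatrix}E-v_n^B&-1\\1&0\end{pmatrix}
\begin{pmatrix}E-v_n^A-(E-c_n)^{-1}&-1\\1&0\end{pmatrix}.
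\]
Each entry of $T_N\cdots T_1$ equals $\pm D/Q$ for the open chain of $N$ cells, possibly with end sites removed. By the Wegner estimate and the Borel--Cantelli lemma, $E$ is eventually at least $\delta$ away from the zeros of all these polynomials. Lemma~\ref{l1} then shows that $\gamma(E)$ is the Lyapunov exponent of the $T_n$.

Put $E=\Delta z$. Conjugation by $\mathrm{diag}(\Delta^{-1/2},\Delta^{1/2})$ turns $T_n$ into
\begin{equation}\label{scaled}
-\begin{pmatrix}1&z-u_n^B\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\(z-u_n^C)^{-1}-\Delta^2(z-u_n^A)&1\end{pmatrix}.
\end{equation}
Varying $u^B_n$ and $u^C_n$ separately shows that the generated group contains nontrivial upper and lower unipotent matrices. Such a group is unbounded and preserves no finite set of directions. Furstenberg's theorem gives $\gamma(E)>0$, and continuity gives $h_1>0$.

The argument also applies to Eq.~\eqref{scaled} at $\Delta=0$. It gives a positive exponent $\gamma_0(z)$, which is the scaling function of \cite{luck} in different units.

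\emph{The inequality $h_1<h_2$.} Write $E=\Delta\cos\theta$. We use the expansions
\[
\ln|E-y|=
\begin{cases}
\ln\frac\Delta2-2\sum_{m\ge1}\frac{\cos m\varphi}m\cos m\theta,& y=\Delta\cos\varphi,\\[1mm]
\ln\frac{|y|}{1+s^2}-2\sum_{m\ge1}\frac{s^m}m\cos m\theta,& y=\frac\Delta2(s+s^{-1}),\quad 0<|s|<1 .
\end{cases}
\]
Let $\chi(\varphi)d\varphi$ be the image of $k_f-\rho$ on $[0,\pi]$. It has total mass zero, and $|\chi(\varphi)|\le C\sin\varphi$ because both densities are bounded. The mean $\bar\gamma$ and the cosine coefficients $\gamma_m$ of $\gamma(\Delta\cos\theta)$ are
\begin{equation}\label{four}
\bar\gamma=\int\ln\frac{|y|}{1+s^2}\,dk_d,\qquad
\gamma_m=-\frac2m\Big[\int_0^\pi\chi\cos m\varphi\,d\varphi+\int s^m\,dk_d\Big].
\end{equation}
Suppose that $\gamma$ is constant on $I$. Then $\chi=-\frac2\pi\sum_{m\ge1}\cos m\varphi\int s^mdk_d$ almost everywhere. This function is continuous, and its values at $0$ and $\pi$ add up to $-\frac4\pi\sum_{m\ge1}\int s^{2m}dk_d<0$. This contradicts $|\chi|\le C\sin\varphi$.

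\emph{Part (c).} The Furstenberg--Kifer theorem, applied to Eq.~\eqref{scaled}, gives $\gamma(\Delta z)\to\gamma_0(z)$ for each $z\in[-1,1]$. After rescaling by $\Delta$, the measures $k_f$ and $\rho$ have uniformly bounded densities. The functions $\gamma(\Delta z)$ are therefore equicontinuous, and the convergence is uniform. Hence $2h_1^0=\min\gamma_0>0$ and $2h_2^0=\max\gamma_0$.

On the support of $k_d$ we have $s=O(\Delta)$. Weyl's inequality and Eq.~\eqref{four} give
\[
\bar\gamma\to\int_0^{2\pi}\ln(3+2\cos q)\,\frac{dq}{2\pi}=2h_* .
\]
Let $\Pi^f$ be the clean flat-band projector at $h=0$. Its Bloch vector is $(0,-1,1+e^{-iq})$, so its diagonal entries on $A,B,C$ tend to $0$, $1/\sqrt5$ and $1-1/\sqrt5$. The gap is at least one. First-order perturbation theory therefore shows that the flat-band eigenvalues are those of $\Delta\,\Pi^fu\,\Pi^f$ on the range of $\Pi^f$, up to $O(\Delta^2)$ uniformly in $N$. Since $\Ex\,\mathrm{tr}(\Pi^fu)^2=\sigma^2\sum_x(\Pi^f_{xx})^2$, we obtain
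\[
\gamma_2\to2\sigma^2\Big[1-\frac15-\Big(1-\frac1{\sqrt5}\Big)^2\Big]=4a .
\]
The averages of $\gamma_0(\cos\theta)$ with the nonnegative weights $1\pm\cos2\theta$ are thus $2h_*\pm2a$. This gives the bounds on $h_1^0$ and $h_2^0$. Finally, a second cosine coefficient is at most $2/\pi$ times the difference between the maximum and the minimum. This gives $2(h_2^0-h_1^0)\ge2\pi a$.
\end{proof}

For uniform disorder, Eq.~\eqref{window} gives $h_1^0<0.399$, $h_2^0>0.563$ and a window wider than $0.258$, however weak the disorder. The constant $a$ is also the leading coefficient in Luck's expansion of $\gamma_0$ at large energy. His numerical values for the minimum and maximum of $\gamma_0$ are $0.591$ and $1.219$ \cite{luck}. With Eq.~\eqref{crit}, they give $h_1^0\approx0.30$ and $h_2^0\approx0.61$. The values reported in \cite{kk} for one sample with $N=800$ and $\Delta=0.4$ are about $0.26$ and $0.63$.

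We can also find the delocalized fraction. Suppose that a contour on which $\gamma\ne2h$ surrounds $I$ and crosses the real axis only in the two gaps $\Delta<|E|<1-\Delta$. By Rouch\'e's theorem it encloses exactly $N$ eigenvalues. Except possibly at countably many fields $h$, the non-real fraction among them tends to
\begin{equation}\label{frac}
f(h)=1-k_f\{\gamma>2h\}-\rho\{\gamma<2h\}.
\end{equation}
By Theorem~\ref{t1}, we need only check that $\mu_h$ gives no mass to the real points with $\gamma=2h$. These points form a Lebesgue null set for all but countably many $h$. Since $k$ and $\rho$ have bounded densities, $U=\max(U_k,U_\rho+2h)$ satisfies $0\le U(x+iy)-U(x)\le C|y|$. We test Eq.~\eqref{mu} against $\phi(x)(1-|y|/s)_+$, with smooth compactly supported $\phi\ge0$, and let $s\to0$. This shows that $\mu_h\le C\,dx$ on the real axis, as required.

\subsection{Kagome lattice and a general criterion}

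We now consider a real symmetric periodic Hamiltonian with finite-range hopping, cells $n\in\mathbb Z^d$ and $\nu$ sites per cell. Its Bloch matrix is $H(z)=\sum_mH_mz^m$, where $H_m$ describes hopping by $m$ cells. We shift the energy so that the flat band is at zero, which means $\det H(z)\equiv0$.

The imaginary vector potential multiplies $H_m$ by $e^{h\bg\cdot m}$. Using the actual site positions, or choosing a different unit cell, only adds a periodic diagonal similarity transformation. This changes neither the eigenvalues nor the $w_x$. We fix a generic direction, so that $\bg\cdot m\ne0$ for all nonzero $m\in\mathbb Z^d$. We impose periodic boundary conditions on $\mathbb Z^d/\Gamma$, with $N$ cells, and let $L$ be the length of the shortest nonzero vector of $\Gamma$.

For $v=(v_1,\dots,v_\nu)$, we expand the Bloch determinant as
\[
\mathcal D(E,v;z)=\det\big(E-\mathrm{diag}\,v-H(z)\big)=\sum_mp_m(E,v)\,z^m .
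\]
Among the nonzero polynomials $p_m$, let $p=p_{m_*}$ be the one with the largest $\bg\cdot m$. It belongs to a vertex of the Newton polytope, an object also used in non-Bloch band theory \cite{amoeba}. The flat band forces $p(0,0)=0$. Our criterion is that this zero is simple:
\begin{equation}\label{cond}
\partial_Ep(0,0)\ne0 .
\end{equation}
For small $v$, the polynomial $p(\cdot,v)$ then has a unique small zero $\lambda(v)$, which is analytic in $v$ and real for real $v$.

\begin{theorem}\label{t3}
Assume Eq.~\eqref{cond}. There are a choice of unit cell and positive constants $\Delta_0,h_0,R,c,C$ with the following property. For all $0<\Delta\le\Delta_0$ and $h\ge h_0$, with probability at least $1-CN^2e^{-cL}$, the disc $|E|\le R\Delta$ contains exactly $N$ eigenvalues. They are real and simple. They can be labeled by the cells so that
\begin{equation}\label{gen}
|E_n-\lambda(v_n)|\le C\Delta e^{-cL},\qquad
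\Big|w_x^{(n)}-\frac{\partial\lambda(v_n)}{\partial v_x}\Big|\le Ce^{-cL}\quad\text{for all }x,
\end{equation}
where $v_n$ collects the potentials in cell $n$. If $p$ has degree one, $\Delta_0$ can be prescribed arbitrarily, with the other constants depending on it.
\end{theorem}

The product $\psi^R\psi^L$ is thus confined to one cell, up to exponentially small errors. Since $p$ depends only on the differences $E-v_a$, we have $\sum_a\partial\lambda/\partial v_a=1$. For tori of fixed shape, it follows that $P\le\nu+o(1)$. The threshold $h_0$ does not depend on $\Delta\le\Delta_0$.

Consider the kagome lattice with hopping $-1$, whose flat band lies at $E=2$ before the shift. Its bonds form straight lines along three lattice vectors $\mathbf a_j$. Label by $j$ the sublattice that is not on the lines along $\mathbf a_j$, and put $z_j=z^{\mathbf a_j}$ and $x_j=E-v_j$. Then
\begin{equation}
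\mathcal D=x_1x_2x_3+4-2\sum_jx_j-\sum_j(x_j-2)(z_j+z_j^{-1}).
\end{equation}
Hence $p=-(E-2-v_j)$, where $\mathbf a_j$ is the direction most nearly parallel to the field. The direction used in \cite{kk} is generic, because the field has two lattice projections in the irrational ratio $\sqrt3-1$. Theorem~\ref{t3} therefore proves strong-field localization in that model at every disorder strength. The $N$ energies are $2+v_x$, up to exponentially small errors, with $x$ running over a single sublattice, and $P\to1$.

The leading coefficient also has degree one for the following lattices, with energies again unshifted:
\begin{center}
\begin{tabular}{lll}
lattice & $-p$ & limit of $P$\\ \hline
stub & $E-v_C$ & 1\\
sawtooth (hoppings $1,\sqrt2$) & $E+2-v_{\rm apex}$ & 1\\
Lieb & $E-v_j$, with $j$ off the best-aligned lines & 1\\
diamond chain & $2E-v_{\rm up}-v_{\rm down}$ & 2
\end{tabular}
\end{center}

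\begin{proof}[Proof of Theorem~\ref{t3}]
All constants in this proof are independent of $\Delta\le\Delta_0$ and $h\ge h_0$.

\emph{Step 1: choice of constants.} Since $\sum_a\partial_{v_a}p=-\partial_Ep$, there is a sublattice $j$ with $\partial_{v_j}p(0,0)\ne0$. Choose a real $E_*\neq0$ with $p(E_*,0)\ne0$. Let $\tilde p$ be $p$ with $E-v_j$ replaced by $E_*$. As $p$ is affine in $E-v_j$, we have $\tilde p(0,0)=-E_*\partial_{v_j}p(0,0)\ne0$.

Let $\mathcal K_\Delta$ be the complex domain $|E|\le R\Delta$, $|v_a|\le2\Delta$. For large $R$ and small $\Delta_0$, the following bounds hold on every $\mathcal K_\Delta$ with $\Delta\le\Delta_0$:
\begin{equation}\label{local}
|\tilde p|\ge c,\quad \Big|\frac{p}{E-\lambda(v)}\Big|\ge c,\quad |\lambda|\le(R-1)\Delta,\quad c\le|\partial_{v_j}\lambda|\le|\nabla\lambda|\le C .
\end{equation}
If $p$ has degree one, they hold for any $\Delta_0$ once $E_*$ is large enough. For any choice of unit cell, the variables $\lambda_n=\lambda(v_n)$ are independent. Conditioning on all potentials except $v_j$ shows that they have densities at most $C/\Delta$.

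\emph{Step 2: the clean Green function is triangular.} Let $G(z)=(E_*-H(z))^{-1}$. Define the degree of a Laurent polynomial as the largest $\bg\cdot m$ occurring in it. Extend this to rational functions by subtraction, with $\deg0=-\infty$.

The principal minors of $E_*-H(z)$ are, up to sign, the coefficients of $\mathcal D(E_*,v;z)$ as a polynomial in $v$. Their degrees are therefore at most $\bg\cdot m_*$, which is the degree of the full determinant. By Jacobi's identity for complementary minors, all principal minors of $G$ have degree at most zero.

We claim that every cyclic product $G_{a_1a_2}G_{a_2a_3}\cdots G_{a_\ell a_1}$ also has degree at most zero. We use the standard cycle-mean argument of max-plus algebra \cite{but}. Suppose that the largest mean degree per factor, over all cycles, is $\vartheta>0$. Let $s_a$ be the largest weight of a path starting at $a$, with edge weights $\deg G_{ab}-\vartheta$ and the empty path allowed. Then
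\[
\deg G_{ab}\le\vartheta+s_a-s_b .
\]
Call an edge tight if equality holds. The cycles of mean $\vartheta$ are exactly those made of tight edges. A shortest such cycle has no other tight edge among its $\ell$ vertices, since that edge would close a shorter one. It is thus the unique term of highest degree in the principal minor on these vertices. That minor has degree $\ell\vartheta>0$, which is a contradiction.

We may now define $s_a$ in the same way with $\vartheta=0$. Each $s_a$ is a sum of degrees, so $s_a=\bg\cdot m_a$ for an integer vector $m_a$. Every entry $z^{-m_a}G_{ab}z^{m_b}$ has degree at most zero. This conjugation is a change of unit cell, and we adopt that cell from now on.

We expand $1/\mathcal D(E_*,0;z)$ as a geometric series about its leading monomial. The finitely many other monomials have strictly smaller degree, so
\begin{equation}\label{tri}
G(z)=G_0+\sum_{\bg\cdot m<0}G_mz^m,\qquad
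\eta(h):=\sum_{m\ne0}e^{|m|+h\bg\cdot m}\|G_m\|\le Ce^{-ch}
\end{equation}
for large $h$. For a constant matrix $W=\mathrm{diag}\,v+E_*-E$, we have $\det(1-G(z)W)=\mathcal D(E,v;z)/\mathcal D(E_*,0;z)$. Taking the terms of degree zero gives
\begin{equation}\label{block}
\det(1-G_0W)=p(E,v)/p(E_*,0).
\end{equation}

\emph{Step 3: reduction to one site per cell.} We extend the potential $V$ periodically to $\mathbb Z^d$. Consider block matrices $X$, depending on $(E,V)$, with $X_{n+m,n}=0$ unless $m=0$ or $\bg\cdot m<0$. They form a Banach algebra with norm
\[
\|X\|=\sum_me^{|m|}\sup\|X_{n+m,n}\| ,
\]
where the supremum is over $n$ and over all $(E,V)$ whose cells lie in $\mathcal K_\Delta$. Write $X^\off$ for the part with $m\ne0$. These parts form an ideal, and the diagonal blocks of a product are the products of the diagonal blocks. By Eq.~\eqref{tri}, the clean Green function $G$ at field $h$ belongs to this algebra, with $\|G^\off\|\le\eta$.

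Let $W=V+E_*-E$. Let $W_j$ be its restriction to sublattice $j$, and let $W'$ be $W$ with those entries set to zero. By Eq.~\eqref{block}, the diagonal blocks of $1-GW'$ have determinants $\tilde p/p(E_*,0)$, so their inverses are bounded. For large $h$, a Neumann series inverts $1-GW'$ and gives
\[
X=(1-GW')^{-1}G,\qquad\|X\|\le C,\qquad\|X^\off\|\le C\eta .
\]
Define $K=1-X^{jj}W_j$, where $X^{jj}$ is the restriction of $X$ to sublattice $j$.

All these operators act on $\Gamma$-periodic vectors and so define matrices on the torus. There, the characteristic polynomial of the disordered lattice equals
\[
\det G^{-1}\,\det(1-GW')\,\det K ,
\]
and the first two factors do not vanish. The same factorization for a single diagonal block shows that, on $\mathbb Z^d$,
\begin{equation}\label{Kd}
K_{nn}=p(E,v_n)/\tilde p(E,v_n),\qquad |K_{nn}|\ge c_0|E-\lambda_n|
\end{equation}
for a constant $c_0>0$.

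We now use the flat band. At $E=0$ and $V=0$, the operator $K$ is translation invariant and its symbol is proportional to $\mathcal D(0,0;z)\equiv0$. Denoting values at this point by a circle, we get $X_\circ^{jj}=1/E_*$. The resolvent identity gives
\[
X-X_\circ=X(W'-W'_\circ)X_\circ ,
\]
and the middle factor is diagonal with norm $O(\Delta)$. Hence $\|K^\off\|\le C\eta\Delta$. Equivalently, there are deterministic numbers $\xi(m)$, supported on $\bg\cdot m<0$, such that
\begin{equation}\label{Ko}
|K_{n+m,n}|\le\Delta\,\xi(m)\quad(m\neq0),\qquad\sum_me^{|m|}\xi(m)\le C\eta .
\end{equation}

\emph{Step 4: every cycle winds around the torus.} We expand $\det K/\prod_nK_{nn}$, with $K_{nn}$ as in Eq.~\eqref{Kd}, over families of disjoint cycles. This gives
\begin{equation}\label{cyc}
\Big|\frac{\det K}{\prod_nK_{nn}}-1\Big|\le e^{\Sigma}-1,\qquad
\Sigma=\sum_{\omega}\ \prod_{i=1}^\ell\Delta\,\xi(m_i)\prod_{n'\in\omega}|K_{n'n'}|^{-1}.
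\end{equation}
Here $\omega$ is a closed path through $\ell\ge1$ distinct cells of the torus, with steps $m_1,\dots,m_\ell\in\mathbb Z^d$. Every step has $\bg\cdot m_i<0$. The sum of the steps is therefore a nonzero vector of $\Gamma$, and $\sum_i|m_i|\ge L$.

We need to control $\Sigma$ at all energies at once. For each cell $n$, define the energy-independent quantity
\[
S_n=\sum_\omega\prod_i\xi(m_i)\prod_{n'\in\omega,\ n'\ne n}\frac{4\Delta}{c_0|\lambda_n-\lambda_{n'}|}.
\]
We estimate it by a fractional moment, as in \cite{am}. Conditionally on $\lambda_n$, the factors in the last product are independent, and their square roots have bounded expectations. Since the square root is subadditive,
\[
\Ex\, S_n^{1/2}\le Ne^{-L/4}\sum_{\ell\ge1}\Big(C\sum_me^{|m|/4}\xi(m)^{1/2}\Big)^{\ell}.
\]
By the Cauchy--Schwarz inequality and Eq.~\eqref{Ko}, the bracket is at most $C\eta^{1/2}$. We choose $h_0$ so that this is at most $1/2$.

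Put $\delta'=\Delta e^{-L/16}$. Markov's inequality and the density bound on $\lambda_n$ show that, with probability at least $1-CN^2e^{-L/16}$,
\begin{equation}\label{good}
S_n\le e^{-L/4}\quad\text{for all }n,\qquad|\lambda_n-\lambda_{n'}|>8\delta'\quad\text{for all }n\ne n' .
\end{equation}

\emph{Step 5: eigenvalues and eigenstates.} Assume Eq.~\eqref{good}. We may also assume that $L$ is large, by increasing $C$ in the theorem. Given $|E|\le R\Delta$, let $\lambda_n$ be the nearest of the $\lambda$'s. Then $|E-\lambda_{n'}|\ge|\lambda_n-\lambda_{n'}|/2$ for all $n'\neq n$, so
\[
\Sigma\le S_n\max\Big(1,\frac{\Delta}{c_0|E-\lambda_n|}\Big).
\]
Outside the open discs of radius $r'=\Delta e^{-L/8}$ around the $\lambda_n$, this gives $\Sigma\le Ce^{-L/8}$. By Eq.~\eqref{cyc}, there are no eigenvalues there. By Rouch\'e's theorem, each disc contains exactly one eigenvalue $E_n$, which is real by conjugation symmetry.

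Finally, vary a single $v_x$ in a complex disc of radius $c\delta'$, with $c$ so small that no $\lambda_n$ moves by more than $\delta'$. The spacings decrease by at most a factor of two, and the factor $4$ in $S_n$ allows for this. The same argument therefore shows that $E_n$ stays simple and within $r'$ of $\lambda_n$. In particular, it is analytic in $v_x$. Cauchy's estimate gives
\[
\Big|\frac{\partial(E_n-\lambda_n)}{\partial v_x}\Big|\le \frac{Cr'}{\delta'}=Ce^{-L/16}.
\]
Since $w_x^{(n)}=\partial E_n/\partial v_x$, this proves Eq.~\eqref{gen}.
\end{proof}

Beyond ensuring that $p(0,0)=0$, the flat band was used only to gain the factor $\Delta$ in Eq.~\eqref{Ko}. Near any simple real zero of $p(\cdot,0)$, the same proof works without a flat band once $\eta(h)\le c\Delta$, that is, for $h\ge C\ln(1/\Delta)$. Localization at strong field thus comes from a zero of the leading coefficient. The flat band supplies such a zero and keeps the threshold bounded as $\Delta\to0$.

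Condition \eqref{cond} cannot simply be dropped. Take the diamond chain with hopping factors $e^{\pm h}$, and reverse the sign of one bond in each plaquette. The clean lattice has three flat bands, at $0$ and $\pm2$. However, $p=\pm(v_{\rm up}-v_{\rm down})$ does not depend on $E$. The cycles around the ring now give
\[
D_h(E)=D_0(E)\mp\kappa\prod_n(v_n^{\rm up}-v_n^{\rm down}).
\]
For $|E|\le2+\Delta$ we have $|D_0|\le(4+2\Delta)^{3N}$. Suppose that
\[
2h>3\ln(4+2\Delta)-\Ex\ln|v^{\rm up}-v^{\rm down}| .
\]
By the law of large numbers, this disc then almost surely contains no eigenvalue for large $N$. On each of the two remaining real half-lines, $D_0$ has a nonvanishing derivative. At most two of the $3N$ eigenvalues are therefore real, and there is no re-entrant real spectrum.

\section{Conclusion}

We have proved the double transition of the flat-band states in the disordered stub lattice for every $0<\Delta<1/2$. The critical fields are given by Eq.~\eqref{crit}, the limiting spectrum by Eq.~\eqref{mu}, and the delocalized fraction of an isolated flat band by Eq.~\eqref{frac}. Below $h_1$ the energies are those of the Hermitian lattice, while above $h_2$ they are the bare stub potentials. The second phase is an instance of a general mechanism, which operates in any dimension under condition \eqref{cond}.

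For the kagome lattice and the other lattices in Theorem~\ref{t3}, we have established only the strong-field phase, and $h_0$ is an upper bound on its threshold. The sharp thresholds and the intermediate phase in two dimensions remain open, as does the case of degenerate flat bands. Our results also give a direct test for experiments on nonreciprocal lattices. In the re-entrant phase of the kagome lattice, the energies should reproduce the on-site potentials of one sublattice, and rotating the field should select a different sublattice.

\end{document}
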